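# Grothendieck tilting hearts and stably classical tilting modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a tilting object with bounded cohomology has a Grothendieck heart exactly when it is pure projective, and that both hypotheses are needed. We then determine how far pure projective tilting modules are from classical ones. Over any ring, a tilting module becomes classical after tensoring with the Leavitt ring exactly when its heart is a locally finitely generated Grothendieck category. Over a module-finite algebra, a tilting module is pure projective exactly when it is classical étale-locally. We identify the noetherian base rings for which no base change is needed, and we prove a conjecture of Bazzoni, Herzog, Příhoda, Šaroch and Trlifaj on elementary torsion pairs.

## 1. Introduction

Modules are right modules, and $D(R)$ is the unbounded derived category. An object $T\in D(R)$ is *silting* if
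$$D_T^{\le0}=\{X:\operatorname{Hom}(T,X[i])=0\text{ for }i>0\},\qquad D_T^{\ge0}=\{X:\operatorname{Hom}(T,X[i])=0\text{ for }i<0\}$$
form a t-structure with $T\in D_T^{\le0}$. The heart $\mathcal H_T$ then has enough projectives, and its category of projectives is equivalent to $\operatorname{Add}T$ [AMV, Lemmas 2.7, 2.8]. The object $T$ is *tilting* if moreover $\operatorname{Add}T\subseteq\mathcal H_T$. An object of $D(R)$ is *pure projective* if it is a retract of a coproduct of perfect complexes.

A module $T$ is *$n$-tilting* if $\operatorname{pd}T\le n$, if $\operatorname{Ext}^{>0}_R(T,T^{(J)})=0$ for all sets $J$, and if there is an exact sequence
$$0\to R\to T^0\to\cdots\to T^r\to0,\qquad T^i\in\operatorname{Add}T.\tag{1}$$
Such modules are tilting objects [B]. We call $T$ *classical* if $\operatorname{Add}T=\operatorname{Add}M$ for a module $M$ that is perfect as a complex.

### Previous results

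Bazzoni, Herzog, Příhoda, Šaroch and Trlifaj [BHPST] proved that the following are equivalent for a 1-tilting module $T$: the heart is Grothendieck; $T$ is pure projective; $\operatorname{Gen}T$ has enough pure projectives; both classes of the tilting torsion pair are definable. Saorín had asked whether such a $T$ must be classical. They answered yes for commutative rings and Krull–Schmidt rings, and no for certain noetherian rings and for Dubrovin–Puninski rings.

Bazzoni [B, Theorem 7.5] extended the equivalence of the first two conditions to $n$-tilting modules. Angeleri Hügel, Marks and Vitória [AMV, §3] obtained it for silting objects whose t-structure is assumed to be smashing.

More recently, Martini, Parra, Saorín and Virili [MPSV] and Kanda [Ka] showed that strong finiteness conditions do not make a Grothendieck category with exact products a module category. Kanda's example has both a noetherian generator and a projective generator.

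### New results

Our first theorem requires neither that $T$ be a module, nor finite projective dimension, nor a smashing hypothesis.

**Theorem A.** *Let $T\in D(R)$ be a tilting object with bounded cohomology. Then $\mathcal H_T$ is Grothendieck if and only if $T$ is pure projective. If $T$ is a module, this is also equivalent to pure projectivity as a module.*

*The equivalence fails for unbounded tilting objects and for three-term silting complexes, even over a commutative ring.*

The next theorem is the central result. A ring $R$ *fails the rank condition* if there is a surjection $R^m\to R^{m+1}$ for some $m\ge1$. Every ring without invariant basis number does so. Let
$$L=\mathbb Z\langle s_1,s_2,t_1,t_2\rangle/(t_is_j-\delta_{ij},\ s_1t_1+s_2t_2-1)$$
be the Leavitt ring. Its additive group is nonzero and free, and $L_L\cong L_L^2$.

**Theorem B.** *For an $n$-tilting module $T$ over any ring $R$, the following are equivalent.*

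(a) *$\mathcal H_T$ is a locally finitely generated Grothendieck category.*

(b) *$\mathcal H_T$ is a Grothendieck category with a finitely presented generator.*

(c) *$T\otimes_{\mathbb Z}L$ is a classical tilting module over $R\otimes_{\mathbb Z}L$.*

*If $R$ fails the rank condition, these hold if and only if $T$ itself is classical.*

*They are equivalent to pure projectivity of $T$ if $n=1$ and $R$ is right noetherian, and also if $n$ is arbitrary and $R$ is module-finite over a commutative noetherian ring.*

Thus one fixed extension of scalars removes every noetherian counterexample to Saorín's question, including those of [BHPST]. For module-finite algebras, commutative scalars suffice.

**Theorem C.** *Let $R$ be a module-finite algebra over any commutative ring $k$. An $n$-tilting $R$-module $T$ is pure projective if and only if $T\otimes_kk'$ is classical for some faithfully flat étale $k$-algebra $k'$. Over a commutative ring, every pure projective $n$-tilting module is projective.*

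The last assertion extends [BHPST, Theorem 3.7] from $n=1$ to all $n$.

**Theorem D.** *For a commutative noetherian ring $k$, the following are equivalent.*

(a) *For all $n$, every pure projective $n$-tilting module over every module-finite $k$-algebra is classical.*

(b) *The same holds for $n=1$.*

(c) *$k$ is a finite product of henselian local rings.*

Finally, the last two conditions in the theorem of [BHPST] are equivalent without any tilting hypothesis. This proves their Conjecture 1.9.

**Theorem E.** *Let $(\mathcal T,\mathcal F)$ be a torsion pair in $\operatorname{Mod}R$ with $\mathcal T$ definable. Then $\mathcal F$ is definable if and only if every module in $\mathcal T$ is a pure quotient of a pure projective module in $\mathcal T$.*

## 2. Proof of Theorem A

A morphism is *phantom* if its composite with every morphism from a perfect complex vanishes. An object is pure projective exactly when all phantoms out of it vanish. We also use the following result [Kr, Theorem 1.8]: if every summation map $E^{(J)}\to E$ factors through $E^{(J)}\to E^J$, then all phantoms into $E$ vanish.

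### Sufficiency

This is the argument of [B, Proposition 7.4]. Suppose $T$ is pure projective, as a complex or as a module. Consider the category of contravariant additive functors on perfect complexes, respectively on finitely presented modules. The restricted Yoneda functor identifies $\operatorname{Add}T$ with $\operatorname{Add}Q$ for a projective object $Q$ of this category.

The Gabriel quotient by $\operatorname{Ker}\operatorname{Hom}(Q,-)$ is a Grothendieck category with enough projectives, and its category of projectives is equivalent to $\operatorname{Add}Q$. An abelian category with enough projectives is determined by its projectives, so this quotient is equivalent to $\mathcal H_T$.

### Necessity

Suppose $\mathcal H=\mathcal H_T$ is Grothendieck, and let $E$ be an injective cogenerator.

*Step 1: $\operatorname{Hom}(X,E[i])=0$ for $X\in\mathcal H$ and $i\ge1$.* For $i=1$ this group is $\operatorname{Ext}^1_{\mathcal H}(X,E)=0$. Since $T$ is tilting, there is an exact sequence $0\to X'\to Q\to X\to0$ in $\mathcal H$ with $Q\in\operatorname{Add}T$. As $\operatorname{Hom}(Q,E[i])=0$, the group $\operatorname{Hom}(X,E[i])$ is a quotient of $\operatorname{Hom}(X',E[i-1])$. The claim follows by induction.

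*Step 2: phantoms into $E$ vanish.* The product $E^J$ in $D(R)$ lies in $\mathcal H$. The coproduct $E^{(J)}$ lies in $D_T^{\le0}$, and $H_T^0(E^{(J)})$ is the coproduct in $\mathcal H$. Both the summation map and the map $E^{(J)}\to E^J$ factor through $H^0_T(E^{(J)})$. In a Grothendieck category the coproduct embeds in the product. Since $E$ is injective, the summation map therefore factors through $E^J$.

*Step 3: phantoms out of $T$ vanish.* Suppose $T\to Y$ is a nonzero phantom. Represent $T$ by a complex in degrees $[a,b]$, and $Y$ by a K-injective complex of injective modules. The brutal truncation $Y^{>b}$ is K-injective, and hence so is $Z=Y/Y^{>b}$. For degree reasons,
$$\operatorname{Hom}(T,Y^{>b})=0,\qquad \operatorname{Hom}(T,Z[i])=0\quad(i>b-a).$$

By the first equality, the composite $\varphi:T\to Z$ is a nonzero phantom. By the second, $\tau_T^{>0}Z$ is a finite extension of objects $X[-j]$ with $X\in\mathcal H$ and $j\ge1$. Step 1 then shows that every morphism $\tau_T^{\le0}Z\to E$ extends to $Z$.

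Now $\varphi$ lifts to $\tau_T^{\le0}Z$, and the induced map $T\to H_T^0Z$ is nonzero. Choose $H_T^0Z\to E$ such that the composite $T\to E$ is nonzero, and extend $\tau_T^{\le0}Z\to H_T^0Z\to E$ to $Z$. Composing with $\varphi$ gives a nonzero phantom into $E$, contradicting Step 2.

So $T$ is a retract of $\bigoplus C_i$, where the $C_i$ are bounded complexes of finitely generated projectives. If $T$ is a module, its identity factors as
$$T\to\bigoplus H^0C_i\subseteq\bigoplus\operatorname{Coker}(C_i^{-1}\to C_i^0)\to T.$$
Thus $T$ is a pure projective module.

### Counterexamples

Let $R$ be the ring of eventually constant sequences in a field $F$, with coordinate idempotents $e_j$ for $j\ge1$. Put $I=\bigoplus e_jR$ and $S=R/I$. For integers $a_j\ge2$, let
$$T=S\oplus\bigoplus_j e_jR[a_j].$$
The triangle $\operatorname{RHom}(S,X)\to X\to\prod_jXe_j\to$ shows that
$$D_T^{\le0}=\{X: H^iX=0\text{ for }i>0,\ \ (H^iX)e_j=0\text{ for }i>-a_j\}.$$
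For $X$ in this class we have
$$\operatorname{Hom}(S,X)=H^0X,\qquad\operatorname{Hom}(e_jR[a_j],X)=(H^{-a_j}X)e_j.\tag{2}$$

The closure $\mathcal U$ of $T$ under coproducts, extensions and positive shifts is an aisle [AJS, Proposition 3.2]. By the description above, $\mathcal U\subseteq D_T^{\le0}$. For $X\in D_T^{\le0}$, the cone of its $\mathcal U$-truncation is right orthogonal to all shifts of $T$. This cone vanishes because $T$ generates $D(R)$. So $T$ is silting.

By (2), $\operatorname{Add}T$ is a countable product of copies of $\operatorname{Mod}F$. Hence so is $\mathcal H_T$, which is therefore Grothendieck. But $S$ is a nonprojective direct limit of projective modules, so $S\to I[1]$ is a nonzero phantom. Thus $T$ is not pure projective.

If all $a_j=2$, then $T$ is a three-term complex of projectives. If $a_j=j+1$ and $X=T^{(J)}$, then $H^iX\to\prod_j(H^iX)e_j$ is bijective for all $i<0$. The triangle then gives $\operatorname{Hom}(S,X[i])=0$ for $i<0$. The same vanishing is clear for each $e_jR[a_j]$, so $T$ is tilting. ∎

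## 3. Compact morphisms

Let $T$ be a pure projective $n$-tilting module. The heart $\mathcal H$ is Grothendieck, its projectives are the objects of $\operatorname{Add}T$, and it is closed under coproducts in $D(R)$ [AMV, Example 3.4(2)]. Images and subobjects in this section are taken in $\mathcal H$.

Call a morphism in $\operatorname{Add}T$ *compact* if it factors in $D(R)$ through a perfect complex. Compact morphisms form an ideal.

**Lemma 3.1.** *Let $Q\in\operatorname{Add}T$.*

1. *For every $b:C\to Q$ with $C$ perfect, there is a compact $g\in\operatorname{End}Q$ with $gb=b$. Hence the same holds for every compact morphism $b$ into $Q$.*
2. *$Q$ is the directed sum of the images of its compact endomorphisms.*
3. *Let $X\in\mathcal H$ be a directed sum of subobjects $X_i$. If $\varphi:Q\to X$ is any morphism and $v$ is a compact morphism into $Q$, then $\operatorname{Im}(\varphi v)$ lies in some $X_i$.*
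4. *If $Q$ is finitely generated, as a module or in $\mathcal H$, then $Q$ is perfect.*

*Proof.* (1) Write $Q$ as a retract of a coproduct of perfect complexes. The map from $C$ lands in a finite subsum. Projection onto that subsum gives $g$.

(2) The sum $Y$ of these images is directed by (1). Also by (1), the map $Q\to Q/Y$ is phantom, and hence zero.

(3) Lift $\varphi$ to $\bigoplus X_i$. Its composite with $v$ lands in a finite subsum.

(4) If $Q$ is a finitely generated module, apply (1) to a surjection $R^l\to Q$. If $Q$ is finitely generated in $\mathcal H$, then (2) gives a compact epimorphism $Q\to Q$, which splits. In both cases $1_Q$ is compact, so $Q$ is perfect. ∎

In particular, $T$ is classical exactly when $\mathcal H$ has a finitely generated projective generator.

**Lemma 3.2.** *The identity of $R$ extends to an endomorphism $f$ of the coresolution (1) whose components $f^0,\dots,f^r$ are compact. For any such $f$, put $P=\bigoplus T^i$ and $u=\bigoplus f^i\in\operatorname{End}P$.*

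1. *Every compact morphism has the form $a\,u^{\oplus m}\,b$ for some $m$ and some morphisms $a,b$.*
2. *If $R$ fails the rank condition, a single $m$ works for all compact morphisms.*

*Proof.* Lemma 3.1(1) provides $f^0$. Suppose $f^0,\dots,f^i$ have been constructed. For $Q\in\operatorname{Add}T$, the functor $\operatorname{Hom}_R(-,Q)$ leaves (1) exact, since its higher derived functors vanish on all terms. As $d^if^id^{i-1}=0$, there is an $f'$ with $f'd^i=d^if^i$. Choose a compact $g$ with $gd^if^i=d^if^i$, and put $f^{i+1}=gf'$.

The functor $K^b(\operatorname{Add}T)\to D(R)$ is fully faithful, by the Ext vanishing. Hence $f$ is homotopic to the identity of $T^\bullet=(T^0\to\dots\to T^r)$.

Say that a morphism has *size $\le m$* if it can be written as $\sum_{j=1}^m a_jub_j$. Say that $Y\in K^b(\operatorname{Add}T)$ has *size $\le m$* if $1_Y$ is homotopic to a chain map whose components all have size $\le m$. This property is invariant under shifts and homotopy equivalences, and $T^\bullet\cong R$ has size $\le1$.

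We claim that size is subadditive on triangles. Let
$$0\to Y'\xrightarrow{\alpha}Y\xrightarrow{\beta}Y''\to0$$
be degreewise split, with graded splittings $\rho,\sigma$ satisfying $\alpha\rho+\sigma\beta=1$. Write $[d,h]=dh+hd$. Suppose $f'=1-[d,h']$ on $Y'$ and $f''=1-[d,h'']$ on $Y''$ have components of size $\le m'$ and $\le m''$ respectively. Put
$$F'=1-[d,\alpha h'\rho],\qquad F''=1-[d,\sigma h''\beta].$$
Then $F'\alpha=\alpha f'$ and $\beta F''=f''\beta$. So the chain map
$$F'F''=F'(\alpha\rho+\sigma\beta)F''=\alpha f'\rho F''+F'\sigma f''\beta$$
is homotopic to $1_Y$ and has components of size $\le m'+m''$. This proves the claim.

It follows that a bounded complex with terms $R^{m_i}$ is isomorphic to an object of $K^b(\operatorname{Add}T)$ of size $\le\sum m_i$. A morphism in $\operatorname{Add}T$ that factors through such a complex has size $\le\sum m_i$, because homotopic maps between complexes concentrated in degree zero are equal.

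Now let $v:Q\to Q'$ factor through a bounded complex $C$ of finitely generated projectives. The chain map $C\to Q'$ factors through the quotient complex $C^{\le0}$. Since $\operatorname{pd}Q\le n$, the map $Q\to C^{\le0}$ factors through the subcomplex in degrees $[-n,0]$. So we may assume that $C$ lies in these degrees. Adding complements with zero differential makes its terms free. This proves (1).

If $R^l$ surjects onto $R^{l+1}$, then every finitely generated projective is a summand of $R^l$. We may then take all $n+1$ terms of $C$ to be $R^l$. So $m=(n+1)l$ works in (2). ∎

**Corollary 3.3.** *Every $X\in\mathcal H$ is the sum of the images of the maps $\psi u$ with $\psi:P\to X$. If $u$ factors through a finitely generated module $M\in\operatorname{Add}T$, then $T$ is classical.*

*Proof.* The first assertion follows from Lemmas 3.1(2) and 3.2(1). In the second, $M$ is therefore a projective generator of $\mathcal H$, and it is perfect by Lemma 3.1(4). ∎

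### Base change

Let $R$ be a $k$-algebra and $B$ a flat $k$-algebra, not necessarily commutative. Write $X_B=X\otimes_kB$. Then
$$\operatorname{Hom}_{D(R_B)}(X_B,Y)=\operatorname{Hom}_{D(R)}(X,Y).\tag{3}$$

If $T$ is any $n$-tilting $R$-module, then $T_B$ is $n$-tilting over $R_B$. Only the Ext vanishing needs comment. By Lazard's theorem, $T_B^{(J)}$ is a direct limit of $R$-modules in $\operatorname{Add}T$. Tilting classes are closed under direct limits [BS], so (3) gives the vanishing.

Base change preserves pure projectivity and compact morphisms. In particular, Corollary 3.3 applies to $T_B$ with the morphism $u_B$.

## 4. Proof of Theorem B

The key step constructs an idempotent. It is an algebraic counterpart of the construction of projections from scaling elements in C\*-algebras [BC]; compare also [PR].

**Proposition 4.1.** *Let $\mathcal G$ be a Grothendieck category with enough projectives. Suppose it has a finitely generated generator $N$ with an epimorphism $N\to N^2$. Then $\mathcal G$ has a finitely generated projective generator.*

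*Proof.* Choose an epimorphism $w:P\to N$ with $P$ projective. Let $K$ be the ideal of $\operatorname{End}P$ consisting of the maps whose image lies in a finitely generated subobject. Since $P$ is a retract of a coproduct of copies of $N$, every finitely generated subobject of $P$ is fixed by an endomorphism that factors through some finite power $N^l$. Such an endomorphism lies in $K$.

Some finitely generated subobject of $P$ maps onto $N$. Choose $g_0\in K$ fixing it. Then $wg_0$ is an epimorphism, so $w=wg_0c$ for some $c\in\operatorname{End}P$. Put $h=g_0c\in K$. Next choose $g=ab$, with $b:P\to N^l$ and $a:N^l\to P$, fixing the image of $h$. Thus
$$wh=w,\qquad gh=h.$$

By hypothesis there is an epimorphism $(p,q):N\to N^l\oplus N$. Since $P$ is projective, there are $x_0,z_0\in\operatorname{End}P$ with
$$pwx_0=b,\qquad pwz_0=0,\qquad qwz_0=w.$$
Put $x=hx_0$, $z=hz_0$ and $y=apw$. These lie in $K$ and satisfy
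$$yx=g,\quad yz=0,\quad yh=y,\quad gx=x,\quad gz=z,\quad qwz=w.$$

Set $V=x+1-h$ and $W=y+1-g$. Then
$$WV=yx+y(1-h)+(1-g)x+(1-g)(1-h)=g+0+0+(1-g)=1.$$
So $e=1-VW$ is an idempotent. It lies in $K$, because $V\equiv W\equiv1$ modulo $K$. If $N'$ is a finitely generated subobject containing $\operatorname{Im}e$, then $\operatorname{Im}e=e(N')$. Hence $\operatorname{Im}e$ is finitely generated and projective.

Finally $Wz=0$, so $ez=z$ and $qwez=w$. Thus $\operatorname{Im}e$ maps onto $N$, and is a generator. ∎

We now prove Theorem B. Write $\mathcal H=\mathcal H_T$. By Theorem A, condition (a) implies that $T$ is pure projective.

### Rings failing the rank condition

Suppose $R$ fails the rank condition and (a) holds. Take $m$ as in Lemma 3.2(2). By Lemma 3.1(3), the image of $u^{\oplus m}$ lies in a finitely generated subobject $N\subseteq P^m$.

Let $X\in\mathcal H$ be finitely generated, and choose an epimorphism $\pi:Q\to X$ with $Q\in\operatorname{Add}T$. By Lemma 3.1(2), $\pi v$ is an epimorphism for some compact $v$. Write $v=au^{\oplus m}b$. Then $\pi a$ maps $N$ onto $X$.

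So every finitely generated object is a quotient of $N$. In particular, $N$ is a generator that maps onto $N^2$. By Proposition 4.1, $T$ is classical. Conversely, a classical $T$ satisfies (a).

### (a) implies (c)

By (3), the heart $\mathcal H'$ of $T_L$ consists of the complexes whose restriction to $R$ lies in $\mathcal H$. It is Grothendieck because $T_L$ is pure projective. Restriction $\mathcal H'\to\mathcal H$ is exact, reflects zero objects and preserves coproducts.

For $X\in\mathcal H$, the complex $X_L$ restricts to a coproduct of copies of $X$, so it lies in $\mathcal H'$. Thus $X\mapsto X_L$ is left adjoint to restriction, and it therefore preserves finitely generated objects and generating sets. So $\mathcal H'$ is locally finitely generated. Since $R_L$ fails the rank condition, $T_L$ is classical.

### (c) implies (b)

A pure exact sequence ending in $T$ stays pure after tensoring with $L$, and then it splits. Over $R$, the tensored sequence is a nonempty direct sum of copies of the original one. Hence the original sequence splits, and $T$ is pure projective.

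Let $M$ be a perfect $R_L$-module with $\operatorname{Add}M=\operatorname{Add}T_L$. It is the image of an idempotent $e\in\operatorname{End}(Q_L)$ for some $Q\in\operatorname{Add}T$. Finitely many elements of $Q$ suffice to express generators of $M$. So Lemma 3.1(1) gives a compact $g\in\operatorname{End}Q$ with $g_Le=e$. Replace $e$ by $eg_L$, which is again an idempotent with image $M$.

Fix a $\mathbb Z$-basis of $L$. As $g$ is compact, the restriction $Q\to Q_L$ of $e$ has only finitely many nonzero components, and all of them are compact. Therefore
$$e=\sum_{i=1}^d e_i\otimes\lambda_i,$$
where the $e_i$ are compact and the $\lambda_i$ are distinct basis elements, acting on $L$ by left multiplication.

Comparing coefficients in $e=e^2$ gives $e_j=\sum_ie_ih_{ij}$, where each $h_{ij}$ is an integer combination of $e_1,\dots,e_d$. So the row $w=(e_i):Q^d\to Q$ satisfies $wh=w$, with $h=(h_{ij})$ compact.

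Let $N$ be the cokernel of $1-h$ in $\mathcal H$. Then $w$ factors through $N$, and $e$ factors through $w_L$. Hence $M$ is a retract of $N_L$. Restricting to $R$ gives $T\in\operatorname{Add}N$, so $N$ is a generator.

It remains to show that $N$ is finitely presented. For a direct system $(X_i)$ in $\mathcal H$ with limit $X$, consider
$$\theta:\varinjlim\operatorname{Hom}(Q^d,X_i)\to\operatorname{Hom}(Q^d,X).$$
We claim that right composition with $h$ annihilates the cokernel and the kernel of $\theta$.

- A map to $X$ lifts to $\bigoplus X_i$. After composition with $h$, the lift lands in a finite subsum.
- A map to $X_i$ that vanishes in $X$ lands in the directed sum of the kernels of the maps $X_i\to X_j$. By Lemma 3.1(3), its composite with $h$ vanishes in some $X_j$.

So $1-h$ acts as the identity on $\operatorname{Ker}\theta$ and $\operatorname{Coker}\theta$. Consequently $\theta$ induces an isomorphism between the kernels of $1-h$. These kernels are $\varinjlim\operatorname{Hom}(N,X_i)$ and $\operatorname{Hom}(N,X)$. This proves (b), and (b) clearly implies (a).

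### The noetherian cases

Let $T$ be pure projective. We verify (a).

Suppose $n=1$ and $R$ is right noetherian. The torsion-free class of $T$ is closed under direct limits [BHPST, Theorem 2.4]. In a locally noetherian Grothendieck category, every torsion pair with this property has a locally coherent heart [S, Theorem 5.2]. This gives (a).

Suppose instead that $R$ is module-finite over a commutative noetherian ring $k$. Factor $u$ as $P\xrightarrow{a}C\xrightarrow{b}P$ with $C$ perfect. By Corollary 3.3, $N=\operatorname{Im}u$ generates $\mathcal H$. For a subobject $Y\subseteq N$, put
$$\Phi(Y)=\{c\in\operatorname{End}C:\operatorname{Im}(bca)\subseteq Y\}.$$
This is a submodule of the noetherian $k$-module $\operatorname{End}C$.

Every $\psi:P\to Y\subseteq N$ has the form $u\psi'$ by projectivity, and then $\psi u=b(a\psi'b)a$. Corollary 3.3 therefore gives $Y=\sum_{c\in\Phi(Y)}\operatorname{Im}(bca)$. So $\Phi$ is an order embedding, and $N$ is a noetherian generator. ∎

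**Remark 4.2.** Over general rings, (a) is strictly stronger than pure projectivity.

In the proof of (c)⇒(b), take instead the cokernel $N'$ of $1-h$ in $\operatorname{Mod}R$. As before, $T\in\operatorname{Add}N'$, and clearly $N'\in\operatorname{Gen}T$. The module $N'$ is finitely presented, because $h=ba$ factors through a finitely presented module and $\operatorname{Coker}(1-ba)\cong\operatorname{Coker}(1-ab)$.

Over a Dubrovin–Puninski ring there is a pure projective 1-tilting module $T$ that is not semisimple, although all finitely presented modules in $\operatorname{Gen}T$ are semisimple [BHPST, Appendix, §e]. So this $T$ fails (c). Then $T_L$ is pure projective and nonclassical over a ring failing the rank condition. Local finite generation therefore cannot be dropped from that part of Theorem B either.

We do not know whether pure projectivity implies (a) for $n\ge2$ over an arbitrary right noetherian ring.

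## 5. Proof of Theorem C

### Henselian base rings

Let $k$ be henselian local and let $T$ be pure projective. By Nakayama's lemma, a finitely presented $R$-module is a finite direct sum of indecomposable modules.

If $\varphi$ is an endomorphism of one of these, then $k[\varphi]$ is a finite commutative $k$-algebra without nontrivial idempotents. It is therefore local, so $\varphi$ or $1-\varphi$ is invertible. Thus these indecomposables have local endomorphism rings. By the Crawley–Jónsson–Warfield theorem [F, Chapter 2], every pure projective module is a direct sum of finitely presented modules.

Apply this to the module $P$ of Lemma 3.2. The compact map $u$ lands in a finite subsum, so $T$ is classical by Corollary 3.3.

### Spreading out

Let $k$ be arbitrary and let $T$ be pure projective. Factor $u=b'a'$ with $b':C'\to P$ and $C'$ perfect. Fix a prime $\mathfrak p$ of $k$, and let $A$ be the henselization of $k_{\mathfrak p}$. It is a filtered colimit of étale $k$-algebras $A_\alpha$, each having a prime over $\mathfrak p$.

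By the henselian case, there is an idempotent $e\in\operatorname{End}(P_A)$ with finitely generated image and $eb'_A=b'_A$. Lemma 3.1(1), applied over $R$, gives a compact $g\in\operatorname{End}P$ with $gb'=b'$ and $g_Ae=e$. Factor $g$ as $P\xrightarrow{a}C\xrightarrow{b}P$ with $C$ perfect. Then $\beta=eb_A:C_A\to P_A$ satisfies
$$\beta a_A\beta=\beta,\qquad \beta a_Ab'_A=b'_A.\tag{4}$$

By (3) and perfectness,
$$\operatorname{Hom}(C_A,P_A)=\varinjlim\operatorname{Hom}(C_{A_\alpha},P_{A_\alpha}),$$
and likewise for $C'$. So $\beta$ and both equations (4) descend to some $A_\alpha$. Over that algebra, $\beta a$ is a compact idempotent with $\beta au=u$. Its image is a perfect summand of $P_{A_\alpha}$ through which $u_{A_\alpha}$ factors. By Corollary 3.3, $T_{A_\alpha}$ is classical.

Étale maps are open and $\operatorname{Spec}k$ is quasi-compact. Hence finitely many of these algebras cover $\operatorname{Spec}k$, and their product is the required $k'$.

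### Descent

Suppose $k'$ is faithfully flat and $T_{k'}$ is pure projective. We follow the dévissage of Raynaud and Gruson [RG, Part II]. Recall that a module $X$ is *Mittag-Leffler* if $X\otimes_R\prod N_i\to\prod(X\otimes_RN_i)$ is injective for all families of left modules $N_i$. Pure projective modules are Mittag-Leffler, and countably generated Mittag-Leffler modules are pure projective.

If $X_{k'}$ is Mittag-Leffler, then so is $X$. Indeed, $\prod N_i\to\prod(N_i)_{k'}$ is a pure monomorphism of $R$-modules. Hence the composite
$$X\otimes_R\prod N_i\to X_{k'}\otimes_{R_{k'}}\prod(N_i)_{k'}\to\prod(X\otimes_RN_i)_{k'}$$
is injective, and it factors through $\prod(X\otimes_RN_i)$.

By Kaplansky's theorem, $T_{k'}=\bigoplus M_j$ with all $M_j$ countably generated. Every countable subset of $T_{k'}$ lies in a countable subsum. It also lies in $Z_{k'}$ for some countably generated submodule $Z\subseteq T$. Alternating these two enlargements countably often shows that each element of $T$ lies in a countably generated $Z$ for which $Z_{k'}$ is a subsum.

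Summing such submodules gives a continuous chain $(T_\alpha)$ from $0$ to $T$. Its factors are countably generated, and each $(T_\alpha)_{k'}$ is a subsum. Each factor is therefore Mittag-Leffler, and hence pure projective. Each inclusion $T_\alpha\subseteq T_{\alpha+1}$ is pure, because it splits after faithfully flat base change. So all these inclusions split, and $T$ is pure projective.

### Commutative rings

Let $R=k$ and let $T$ be pure projective. Over a commutative local ring, a perfect module $M$ of projective dimension $d>0$ has $\operatorname{Ext}^d(M,M)\ne0$, by a minimal resolution and Nakayama's lemma. Localizing, we see that classical tilting modules over commutative rings are projective.

Hence $T_{k'}$ is projective for some faithfully flat $k'$, so $T$ is flat. A flat pure projective module is projective. ∎

## 6. Proof of Theorem D

The implication (c)⇒(a) follows from the henselian case in §5, and (a)⇒(b) is trivial.

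Suppose that every finite commutative $k$-algebra that is a domain is local. Then, for any finite commutative $k$-algebra, each of the finitely many irreducible components of the spectrum has a single closed point. Components with different closed points are disjoint, so the algebra is a finite product of local rings. This gives (c).

Thus, if (c) fails, there is a finite commutative $k$-algebra $A$ that is a domain with distinct maximal ideals $\mathfrak m$ and $\mathfrak n$. Let $F$ be its fraction field. We construct a counterexample to (b), detected by a rank argument in the spirit of [BHPST, Theorem 4.3].

Let $\Lambda\subseteq M_2(A)\times M_2(A)$ be the subalgebra of pairs $(X,Y)$ such that
$$X\equiv Y\pmod{\mathfrak n},\qquad X\equiv\begin{pmatrix}x&0\\0&y\end{pmatrix},\quad Y\equiv\begin{pmatrix}x&0\\0&x\end{pmatrix}\pmod{\mathfrak m}$$
for some $x,y\in A$. It is module-finite over $k$, and $\Lambda\otimes_AF=M_2(F)\times M_2(F)$. The map $(X,Y)\mapsto X_{22}$ is a ring homomorphism $\Lambda\to A/\mathfrak m^2$. Let $I$ be its kernel.

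The localization $\Lambda_{\mathfrak m}$ contains the idempotents
$$e=(\operatorname{diag}(1,0),1),\qquad f=1-e=(\operatorname{diag}(0,1),0).$$
Since $f\Lambda_{\mathfrak m}e\Lambda_{\mathfrak m}f=\mathfrak m^2A_{\mathfrak m}f$, we have $I_{\mathfrak m}=\Lambda_{\mathfrak m}e\Lambda_{\mathfrak m}$. At every other maximal ideal, $I$ localizes to the whole ring, because it contains $\mathfrak m^2$. Hence $I^2=I$. Moreover, $I$ is finitely generated on the left, and $I\lambda=0$ implies $\lambda=0$.

For an ideal with these three properties, [BHPST, Proposition 4.2] gives a pure projective 1-tilting module $T$ with
$$\operatorname{Gen}T=\operatorname{Ker}\operatorname{Ext}^1_\Lambda(T,-)=\{Z:ZI=Z\}.$$

Suppose $\operatorname{Add}T=\operatorname{Add}M$ with $M$ finitely generated. Let $(r_1,r_2)$ be the lengths of the two components of $M\otimes_AF$ over $M_2(F)$.

*At $\mathfrak n$.* Every $\Lambda_{\mathfrak n}$-module $Z$ satisfies $ZI=Z$, so $M_{\mathfrak n}$ is projective. The ring $\Lambda_{\mathfrak n}$ is the $2\times2$ matrix ring over the local ring $A_{\mathfrak n}\times_{A/\mathfrak n}A_{\mathfrak n}$. Hence $r_1=r_2$.

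*At $\mathfrak m$.* The ideal $J=\mathfrak m(M_2(A_{\mathfrak m})\times M_2(A_{\mathfrak m}))$ satisfies $J^2\subseteq\mathfrak m\Lambda_{\mathfrak m}$ and $\Lambda_{\mathfrak m}/J\cong(A/\mathfrak m)^2$. So $J$ is the Jacobson radical, and every finitely generated projective is a sum of copies of $e\Lambda_{\mathfrak m}$ and $f\Lambda_{\mathfrak m}$. These two modules have ranks $(1,2)$ and $(1,0)$.

Since $M=MI$ and $\operatorname{pd}M\le1$, there is an exact sequence
$$0\to(e\Lambda_{\mathfrak m})^b\oplus(f\Lambda_{\mathfrak m})^c\to(e\Lambda_{\mathfrak m})^a\to M_{\mathfrak m}\to0.$$
Thus $r_2=2(a-b)\ge2(a-b-c)=2r_1$.

Together these force $r_1=r_2=0$. This is impossible, since $\Lambda$ embeds in a module of $\operatorname{Add}M$. So $T$ is not classical. ∎

Taking $A=\mathbb Z$, $\mathfrak m=(2)$ and $\mathfrak n=(3)$ gives a counterexample to Saorín's question over a $\mathbb Z$-order of rank eight.

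## 7. Proof of Theorem E

By [BHPST, Theorem 1.8], a definable torsion class has enough pure projectives exactly when it equals $\operatorname{Gen}P$ for a pure projective module $P$, and in that case $\mathcal F$ is definable. It remains to construct $P$ when both classes are definable. We adapt Whitehead's construction [W].

By [BHPST, Theorem 1.4], the torsion radical $t$ is defined by a positive primitive formula. A free realization of this formula is a finitely presented module $A$ with an element $a$ such that
$$t(X)=\{\varphi(a):\varphi\in\operatorname{Hom}_R(A,X)\}\quad\text{for all }X.$$

Put $M_0=R$. Given a finitely presented module $M_i$, choose a surjection $R^l\to M_i$. Let $M_{i+1}$ be its pushout along the map $R^l\to A^l$ given by $a$ in each coordinate. Then $M_{i+1}$ is finitely presented, and the map $\iota_i:M_i\to M_{i+1}$ has two properties:

- its image lies in $t(M_{i+1})$;
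- every map from $M_i$ to a module in $\mathcal T$ extends along $\iota_i$.

Let $P=\varinjlim M_i$. By the first property, $P\in\mathcal T$. By the second, every map from $M_i$ to a module in $\mathcal T$ extends to $P$. Taking $i=0$ gives $\mathcal T=\operatorname{Gen}P$.

Applied to $M_i\to t(M_{i+1})$, this extension property shows that $\iota_i$ factors through $M_i\to P$. Hence, for every module $Y$ and every $j>i$, the groups $\operatorname{Hom}(M_j,Y)$ and $\operatorname{Hom}(P,Y)$ have the same image in $\operatorname{Hom}(M_i,Y)$. The inverse system $\operatorname{Hom}(M_i,Y)$ is therefore Mittag-Leffler, and its $\varprojlim^1$ vanishes.

For $Y=\bigoplus M_i$, this says that the telescope sequence
$$0\to\bigoplus M_i\to\bigoplus M_i\to P\to0$$
splits. So $P$ is pure projective. ∎

## References

[AJS] L. Alonso Tarrío, A. Jeremías López, M. J. Souto Salorio, *Construction of t-structures and equivalences of derived categories*, Trans. Amer. Math. Soc. 355 (2003).

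[AMV] L. Angeleri Hügel, F. Marks, J. Vitória, *Torsion pairs in silting theory*, Pacific J. Math. 291 (2017); arXiv:1611.08139.

[B] S. Bazzoni, *The t-structure induced by an n-tilting module*, Trans. Amer. Math. Soc. 371 (2019), 6309–6340.

[BC] B. Blackadar, J. Cuntz, *The structure of stable algebraically simple C\*-algebras*, Amer. J. Math. 104 (1982).

[BHPST] S. Bazzoni, I. Herzog, P. Příhoda, J. Šaroch, J. Trlifaj, *Pure projective tilting modules*, Doc. Math. 25 (2020). Citations refer to arXiv:1703.04745v1.

[BS] S. Bazzoni, J. Šťovíček, *All tilting modules are of finite type*, Proc. Amer. Math. Soc. 135 (2007).

[F] A. Facchini, *Module Theory*, Progress in Mathematics 167, Birkhäuser, 1998.

[Ka] R. Kanda, *A Grothendieck category with a noetherian generator and exact products that is not a module category*, arXiv:2607.23520.

[Kr] H. Krause, *Smashing subcategories and the telescope conjecture—an algebraic approach*, Invent. Math. 139 (2000).

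[MPSV] L. Martini, C. E. Parra, M. Saorín, S. Virili, *Locally finitely presented Grothendieck categories with a flat generator*, arXiv:2508.00670.

[PR] C. Pasnicu, M. Rørdam, *Purely infinite C\*-algebras of real rank zero*, J. Reine Angew. Math. 613 (2007).

[RG] M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.

[S] M. Saorín, *Locally coherent hearts*, Pacific J. Math. 287 (2017).

[W] J. M. Whitehead, *Projective modules and their trace ideals*, Comm. Algebra 8 (1980), 1873–1901.
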